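\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\SPL}{\mathbb{SPL}}
\newcommand{\hq}{/\!/}

\begin{document}
\title{Splittings, triangular groups and K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nori and Srinivas obtained an exact sequence relating the K-groups of a ring to its monomial matrices and its complex of splittings. We give a short proof, which needs no hypothesis on the units of the ring and quotes only textbook topology. Its homological part rests on an inclusion--exclusion identity for commuting homomorphisms.
\end{abstract}
\maketitle

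In \cite{NoS}, Nori and Srinivas attach to a ring $A$ three simplicial complexes of the same homotopy type: a complex of flags, a complex of splittings, and the enriched Tits building. Their main theorem is formulated with the second of these, $\SPL(A^\infty)$. Its vertices are the decompositions of $A^\infty$ into lines, and finitely many of them form a simplex when they split a common full flag.

The group $GL(A)$ acts on this complex. The stabiliser of the standard splitting is the group $N(A)$ of monomial matrices, so the Borel construction $|\SPL(A^\infty)|\hq GL(A)$ contains $BN(A)$ and maps to $BGL(A)$. The plus construction, taken with respect to the normal closure of the infinite alternating group, gives maps
\[BN(A)^+\longrightarrow Y(A)=\bigl(|\SPL(A^\infty)|\hq GL(A)\bigr)^+\longrightarrow BGL(A)^+.\]
The $n$-th homotopy groups of the two outer spaces are $\sH_n(A^\times)$ and $K_n(A)$. That of the homotopy fibre of the second map is $L_n(A)$. As in \cite{NoS}, all rings are assumed to have invariant basis number.

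\begin{theorem}\label{main}
For every ring $A$, the map $BN(A)^+\to Y(A)$ is a homotopy equivalence. It yields an exact sequence of abelian groups
\begin{multline*}
\cdots\to L_2(A)\to\sH_2(A^\times)\to K_2(A)\to L_1(A)\to\sH_1(A^\times)\\
\to K_1(A)\to L_0(A)\to 0
\end{multline*}
which depends functorially on $A$.
\end{theorem}

This is Theorem 1 of \cite{NoS}. It is proved there for Nesterenko--Suslin rings, those having arbitrarily long finite families of central elements all of whose nonempty partial sums are units. That proof compares the three complexes, analyses the action on the enriched Tits building by a Leray spectral sequence, invokes the theorem of \cite{NeS} on the homology of affine groups, and constructs an H-space structure on $Y(A)$.

The closest earlier argument is an outline in the introduction of \cite{NoS}, prompted by Beilinson. It proposes to compare a torsor on the flag complex with Volodin's space \cite{Vo}, and then to replace the homology computation by Suslin's theorem \cite{Su} that the union $X$ of the classifying spaces of the triangular groups is acyclic. Thus the statement for all rings, and the idea of using $X$, belong to \cite{NoS}. Our proof also uses $X$, and is simpler than that route in three places.

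First, no auxiliary complex is needed. The complex of splittings, viewed as a simplicial set, is \emph{isomorphic} to the quotient of Volodin's simplicial set by $N(A)$. A few lines of linear algebra (Lemma~\ref{linear}) therefore replace the comparison theorems.

Second, we prove the acyclicity of $X$ by a shorter argument than Suslin's. From his proof we keep the lexicographic enlargement of an ordered set, the Mayer--Vietoris step, and a conjugation between commuting copies of a group, which goes back to Quillen \cite{Qu}. Such conjugations are usually exploited through the K\"unneth formula over a field and an induction on the homological degree, with the group enlarged at each stage (see also \cite{BDH}). Lemma~\ref{cancel} replaces all of this by one identity in integral homology. Alternating sums of the kind used there originate in the cross-effects of \cite{EM}. They serve related purposes in Scorichenko's work on stable K-theory \cite{FP} and in Schlichting's on affine groups \cite[\S2]{Sch}. We apply the lemma to groups of McLain's type \cite{McL}, a known source of acyclic groups \cite{Be}.

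Third, no H-space structure is constructed. A short calculation of fundamental groups allows Whitehead's theorem to be applied directly.

Section 0 fixes definitions and recalls some standard facts. Sections 1 and 2 prove that $X$ is acyclic, section 3 identifies the Borel construction, and section 4 deduces the theorem. No result of \cite{NoS}, \cite{NeS} or \cite{Su} is used. The results of \cite{NoS} in finite rank are not our subject.

\setcounter{section}{-1}
\section{Conventions and Notation}

\begin{center}\emph{Matrices, Splittings, Flags}\end{center}

Invariant basis number means that $A^m\cong A^n$ only when $m=n$; in particular $A\neq0$. Let $A^\infty$ be the left module of finitely supported row vectors, with basis $e_i$, $i\in\N=\{1,2,\ldots\}$. We write $G=GL(A)$ and $N=N(A)$, and let $g\in G$ act on $A^\infty$ by $v\mapsto vg^{-1}$. The alternating groups $\Alt_5\subset\Alt_\infty$ are subgroups of $N$.

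A matrix is \emph{supported on} $I$ if it agrees with the identity outside $I\times I$. Matrices with disjoint supports commute. The elements of $G$ and $N$ supported on $[n]=\{1,\ldots,n\}$ form the subgroups $G_n$ and $N_n$. An even permutation can move any finite set off $[n]$, so:
\begin{itemize}
\item[$(*)$] for $g\in G$ and $n\in\N$, there is $\tau\in\Alt_\infty$ with $\tau g\tau^{-1}$ supported on $\N\setminus[n]$.
\end{itemize}

A \emph{line} is a free submodule of $A^\infty$ of rank one. A \emph{splitting} is a set of lines with direct sum $A^\infty$, whose symmetric difference with the standard splitting $\{Ae_i\}$ is finite. A \emph{flag} is a chain of submodules $0=F_0\subset F_1\subset\cdots$ with each $F_r/F_{r-1}$ free of rank one and $F_r=A^r$ for large $r$. A splitting \emph{splits} this flag if its lines can be enumerated $\ell_1,\ell_2,\ldots$ so that $F_r=\ell_1\oplus\cdots\oplus\ell_r$ for all $r$. The simplices of $\SPL=\SPL(A^\infty)$ are the finite nonempty sets of splittings that split a common flag.

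\begin{center}\emph{Simplicial sets and Borel constructions}\end{center}

A simplicial set and its realisation are denoted by the same letter. A simplicial complex $K$ gives a simplicial set $K_\bullet$, whose $p$-simplices are the $(p+1)$-tuples of vertices lying in a simplex. The natural map $K_\bullet\to|K|$ is a homotopy equivalence. Homology has integer coefficients unless others are shown.

For a group $\Gamma$, the space $B\Gamma=E\Gamma/\Gamma$ is the nerve of $\Gamma$, which has one vertex. For a $\Gamma$-space $W$ we put $W\hq\Gamma=(W\times E\Gamma)/\Gamma$. This is a bundle over $B\Gamma$ with fibre $W$. A point fixed by a subgroup $\Gamma_0$ gives an inclusion $B\Gamma_0\subset W\hq\Gamma$. If $\Gamma\times\Gamma'$ acts on a simplicial set $W$, with $\Gamma$ acting freely, then
\begin{equation}\label{free}
W\hq(\Gamma\times\Gamma')\longrightarrow (W/\Gamma)\hq\Gamma'
\end{equation}
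is a bundle with fibre $E\Gamma$, and hence a homotopy equivalence.

\begin{center}\emph{The plus construction}\end{center}

We use the familiar description by a pushout. Since $\Alt_5$ is perfect, there is a simply connected CW complex $C\supset B\Alt_5$ with $H_*(C,B\Alt_5)=0$ \cite[Proposition 4.40]{Ha}. Fix one. For a connected CW complex $W$ containing $B\Alt_5$ as a subcomplex, put
\[W^+=W\cup_{B\Alt_5}C.\]
This is functorial for maps that are the identity on $B\Alt_5$, and takes homotopy equivalences of this kind to homotopy equivalences.

By excision, $H_*(W^+,W;M)=0$ for every local system $M$ on $W^+$. By van Kampen's theorem, $\pi_1W^+$ is the quotient of $\pi_1W$ by the normal closure of $\Alt_5$. When $W\supset BN$, this is also the normal closure of the simple group $\Alt_\infty$. These two properties characterise the plus construction of the introduction.

In both $N$ and $G$, the normal closure of $\Alt_\infty$ is the commutator subgroup, because $\Alt_\infty$ is perfect and the quotient is abelian by $(*)$. So $\pi_1BN^+=N^{\rm ab}$, and $BG^+$ is Quillen's space, with $\pi_1BG^+=G^{\rm ab}$.

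\section{A preliminary from group homology}

Homomorphisms with commuting images can be multiplied pointwise; in sections 1 and 2 we denote this product by juxtaposition. The following lemma allows such factors to be cancelled in homology.

\begin{lemma}\label{cancel}
Let $f,f',\phi_1,\ldots,\phi_m:\Gamma\to\Gamma'$ be homomorphisms. Assume that the image of each $\phi_j$ commutes with the images of $f$, of $f'$, and of $\phi_k$ for $k\neq j$. For $J\subset[m]$ put $\phi_J=\prod_{j\in J}\phi_j$. If $f\phi_J$ and $f'\phi_J$ are conjugate in $\Gamma'$ for every nonempty $J$, then $f_*=f'_*$ on $H_q(B\Gamma)$ for all $q<m$.
\end{lemma}

\begin{proof}
Number the factors of $\Gamma^{m+1}$ from $0$ to $m$. Let $p_J$ be the endomorphism that keeps the coordinates in $\{0\}\cup J$ and replaces the others by $1$. It induces a cellular self-map of $(B\Gamma)^{m+1}$, with the product cell structure.

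A cell of dimension $q<m$ has the vertex as its $j$-th factor for some $j\in[m]$. On this cell $p_J$ and $p_{J\cup\{j\}}$ agree, for every $J$ not containing $j$. Therefore $\sum_J(-1)^{|J|}(p_J)_*$ vanishes on cellular $q$-chains, and so on $H_q$.

Now $f\phi_J$ is the composite of the diagonal $\Gamma\to\Gamma^{m+1}$, the map $p_J$, and the homomorphism $(\gamma_0,\ldots,\gamma_m)\mapsto f(\gamma_0)\phi_1(\gamma_1)\cdots\phi_m(\gamma_m)$. Hence
\[\sum_{J\subset[m]}(-1)^{|J|}(f\phi_J)_*=0\quad\text{on }H_q(B\Gamma).\]
The same holds for $f'$. Conjugate homomorphisms induce the same map on homology, so the two sums have the same terms for $J\ne\emptyset$. The remaining terms are $f_*$ and $f'_*$.
\end{proof}

\section{Triangular groups}

For a poset $\Lambda$, let $U(\Lambda)$ be the group of $\Lambda\times\Lambda$ matrices $1+\nu$ over $A$, where $\nu$ has finitely many nonzero entries and $\nu_{ij}=0$ unless $j<i$. An order-preserving injection of posets induces an inclusion of these groups. A partial order $\prec$ on $\N$ gives a subgroup $U(\prec)\subset G$, and we put
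\[X=\bigcup_{\prec}BU(\prec)\subset BG,\]
the union being over all partial orders on $\N$.

For a poset $P$, we order $P\times\Q$ lexicographically: $(p,t)<(p',t')$ if $p<p'$, or if $p=p'$ and $t<t'$.

\begin{proposition}\label{dense}
For every poset $P$, the space $BU(P\times\Q)$ is acyclic.
\end{proposition}

\begin{proof}
Put $\Lambda=P\times\Q$ and fix $m>q>0$. Homology commutes with directed unions, so it suffices to show that the inclusion $f:U(I)\to U(\Lambda)$ is zero on $H_q$ for every finite $I\subset\Lambda$. We use induction on $|I|$, the empty case being trivial.

Let $x$ be maximal in $I$, and put $I_0=I\setminus\{x\}$. In blocks indexed by $\{x\},I_0$, an element of $U(I)$ has the form
\[u=\begin{pmatrix}1&c\\0&h\end{pmatrix},\qquad h\in U(I_0).\]
The homomorphism $f':U(I)\to U(I_0)\subset U(\Lambda)$ given by $f'(u)=h$ is zero on $H_q$, by induction. We show that $f_*=f'_*$ by means of Lemma~\ref{cancel}.

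For $y=(p,t)\in I_0$ and $0\le j\le m$, put $y_j=(p,t+j\varepsilon)$ and $I_j=\{y_j:y\in I_0\}$. Choose the rational number $\varepsilon>0$ so small that $\{x\},I_0,\ldots,I_m$ are disjoint, and that $y<x$ implies $y_j<x$. Since $x$ is maximal in $I$, the rule $x\mapsto x$, $y\mapsto y_j$ is an order-preserving injection $I\to\Lambda$. Let $\phi_j:U(I)\to U(\Lambda)$ be the induced homomorphism; thus $\phi_0=f$.

The nonzero entries of $\phi_j(u)-1$ lie in the rows $\{x\}\cup I_j$ and the columns $I_j$. So $(\phi_j(u)-1)(\phi_k(v)-1)=0$ for $j\ne k$, and the images of $\phi_0,\ldots,\phi_m$ commute with one another. The image of $f'$ lies in that of $\phi_0$.

Let $J\subset[m]$ be nonempty, and choose $j\in J$. In blocks indexed by $\{x\},I_j,I_0$, with $I_j$ identified with $I_0$, we have
\[(f\phi_j)(u)=\begin{pmatrix}1&c&c\\0&h&0\\0&0&h\end{pmatrix},\qquad
(f'\phi_j)(u)=\begin{pmatrix}1&c&0\\0&h&0\\0&0&h\end{pmatrix}.\]
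Because $y<y_j$, the matrix
\[w=\begin{pmatrix}1&0&0\\0&1&1\\0&0&1\end{pmatrix}\]
belongs to $U(\Lambda)$, and
\[w\cdot(f\phi_j)(u)=\begin{pmatrix}1&c&c\\0&h&h\\0&0&h\end{pmatrix}=(f'\phi_j)(u)\cdot w.\]
As $w$ is supported on $I_j\cup I_0$, it commutes with $\phi_k(u)$ for $k\in J\setminus\{j\}$. It therefore conjugates $f\phi_J$ into $f'\phi_J$, and Lemma~\ref{cancel} applies.
\end{proof}

\begin{cor}[Suslin]\label{acyclic}
The space $X$ is acyclic.
\end{cor}

\begin{proof}
A finite subcomplex $K\subset X$ lies in $BU(P_1)\cup\cdots\cup BU(P_r)$, for some $n$ and some posets $P_1,\ldots,P_r$ with underlying set $[n]$. Identify $\N$ with $[n]\times\Q$ by a bijection that takes $i$ to $(i,0)$ for $i\le n$. The spaces $BU(P_k\times\Q)$ then become subcomplexes of $X$ whose union contains $K$.

The intersection of any nonempty family of them is $BU(P\times\Q)$, where $P$ is $[n]$ with the intersection of the orders concerned. All these intersections are acyclic by Proposition~\ref{dense}, so the union is acyclic by Mayer--Vietoris. Thus every finite subcomplex of $X$ lies in an acyclic one.
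\end{proof}

\section{Splittings and the Borel construction}

For $g\in G$, let $s(g)$ be the splitting whose lines are spanned by the rows of $g$.

\begin{lemma}\label{linear}
{\rm(i)} The map $s$ identifies $N\backslash G$ with the set of splittings.

{\rm(ii)} Splittings $s(g),S_1,\ldots,S_p$ split a common flag if and only if there are a partial order $\prec$ on $\N$ and $u_1,\ldots,u_p\in U(\prec)$ with $S_k=s(u_kg)$ for all $k$.

{\rm(iii)} If $u\in U(\prec)$, $u'\in U(\prec')$ and $s(ug)=s(u'g)$, then $u=u'$.
\end{lemma}

\begin{proof}
(i) For large $n$, a given splitting consists of the $Ae_i$ with $i>n$, together with a decomposition of $A^n$ into lines. There are $n$ of the latter, and basis vectors for them form the rows of an element of $G_n$. Two basis vectors of a line differ by a unit, so $s(g)=s(g')$ exactly when $g'\in Ng$.

(ii) Suppose that all the splittings split the flag $F$. Let $b_i$ be the $i$-th row of $g$, and $r(i)$ the least $r$ with $b_i\in F_r$. Define $j\prec i$ to mean $r(j)<r(i)$. The $r(i)$-th line of $S_k$ maps isomorphically onto $F_{r(i)}/F_{r(i)-1}$, so it has a unique basis vector of the form
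\[b_i+\sum_{j\prec i}\nu_{ij}b_j.\]
This vector is $b_i$ whenever $Ab_i\in S_k$, which holds for all but finitely many $i$. Hence $u_k=1+\nu$ lies in $U(\prec)$, and $S_k=s(u_kg)$.

Conversely, choose $n$ with $g,u_1,\ldots,u_p\in G_n$. List $[n]$ in an order extending $\prec$, and continue with $n+1,n+2,\ldots$. Taken in this order, the rows of each of $g,u_1g,\ldots,u_pg$ generate the same flag.

(iii) By (i) we have $u\in Nu'$. So there are units $a_i$ and a permutation $\pi$ of finite support such that row $i$ of $u$ is $a_i$ times row $\pi(i)$ of $u'$. Then $u_{i,\pi(i)}=a_i\neq0$, whence $\pi(i)\preceq i$ for all $i$. The cycles of $\pi$ are finite, so $\pi$ is the identity, and $a_i=u_{ii}=1$.
\end{proof}

Conjugation by a monomial matrix permutes the subgroups $U(\prec)$. So $N$ acts on $X$, fixing its vertex, and $BN\subset X\hq N$.

\begin{proposition}\label{borel}
There are a CW complex $W\supset BN$ and homotopy equivalences
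\[|\SPL|\hq G\longleftarrow W\longrightarrow X\hq N,\]
both of which restrict to the identity on $BN$.
\end{proposition}

\begin{proof}
Let $V$ be Volodin's simplicial set. Its $p$-simplices are the tuples $(g_0,\ldots,g_p)$ in $G$ for which all the $g_kg_l^{-1}$ lie in a single $U(\prec)$. Let $(t,h)\in N\times G$ act by $g_k\mapsto tg_kh^{-1}$. Each of the two factors acts freely.

The map $(g_0,\ldots,g_p)\mapsto(g_0g_1^{-1},\ldots,g_{p-1}g_p^{-1})$ identifies $V/G$ with $X$, on which $N$ acts by conjugation.

The map $s$ identifies $N\backslash V$ with $\SPL_\bullet$, equivariantly for $G$. Indeed, it takes $V$ into $\SPL_\bullet$ by Lemma~\ref{linear}(ii). Given a simplex $(S_0,\ldots,S_p)$ of $\SPL_\bullet$, the lifts $g_0$ of $S_0$ form one $N$-orbit by (i). Each of them extends to a lift of the simplex by (ii), and does so uniquely by (iii).

Put $W=V\hq(N\times G)$ and apply \eqref{free} to each factor. This gives the two equivalences. The diagonal subgroup $N\subset N\times G$ fixes the vertex $1$ of $V$, which maps to the standard splitting and to the vertex of $X$. This gives the required copy of $BN$ in $W$.
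\end{proof}

\section{Theorem 1 and the groups $L_n(A)$}

\begin{proposition}\label{equiv}
The inclusion $BN^+\to Y(A)$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
By Proposition~\ref{borel} we may replace $Y(A)$ by $Z^+$, where $Z=X\hq N$. The bundle $Z\to BN$ has fibre $X$, and $BN\subset Z$ is a section. So $\pi_1Z=\pi_1X\rtimes N$, and $BN^+$ is a retract of $Z^+$.

We claim that $\pi_1X$ has trivial image in $\pi_1Z^+$. It is generated by the edges $[u]$, with $u$ in some $U(\prec)$. Take two such edges $[u],[v]$, with $u\in G_n$. By $(*)$, there is $\tau\in\Alt_\infty$ for which $v'=\tau v\tau^{-1}$ is supported on $\N\setminus[n]$. Since $\tau$ is trivial in $\pi_1Z^+$, the loops $[v]$ and $[v']$ have the same image there. The matrices $u$ and $v'$ commute, and they lie in a common $U(\prec)$: take the disjoint union of an order on $[n]$ suited to $u$ and an order on $\N\setminus[n]$ suited to $v'$. Hence $[u]$ and $[v']$ commute in $\pi_1X$. The image of $\pi_1X$ is therefore abelian. As $H_1(X)=0$ by Corollary~\ref{acyclic}, the claim follows.

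Thus $\pi_1BN^+\to\pi_1Z^+$ is surjective, and the retraction shows that it is an isomorphism. Every local system $M$ on $Z^+$ is then pulled back from $BN^+$. Because $X$ is acyclic, the Serre spectral sequence shows that $H_*(Z;M)\to H_*(BN;M)$ is an isomorphism. By excision,
\[H_*(Z^+,BN^+;M)=H_*(Z,BN;M)=0.\]
For $M=\Z[\pi_1Z^+]$, this says that the inclusion of universal covers is a homology isomorphism. Whitehead's theorem finishes the proof.
\end{proof}

This already gives the exact sequence. The next lemma serves only to show that its term $L_1(A)$ is commutative.

\begin{lemma}\label{abelian}
The group $\pi_2(BG^+,BN^+)$ is abelian.
\end{lemma}

\begin{proof}
In the relative $\pi_2$ of any pair, conjugation by $b$ is the action of $\partial b$ \cite[Lemma 4.39]{Ha}. So it suffices to show that $\pi_1BN^+$ fixes each $a\in\pi_2(BG^+,BN^+)$. The class $a$ comes from $(BG_n^+,BN_n^+)$ for some $n\ge5$. By $(*)$, any element of $\pi_1BN^+$ is represented by some $t\in N$ that centralises $G_n$.

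The homomorphism $G_n\times\Z\to G$, $(g,k)\mapsto gt^k$, gives a homotopy from the inclusion $(BG_n,BN_n)\to(BG,BN)$ to itself, in which the base point traverses $t$. The subcomplex
\[(C\times\{0,1\})\cup(B\Alt_5\times[0,1])\subset C\times[0,1]\]
is simply connected and its inclusion is a homology isomorphism, so it is a retract. We may therefore extend the homotopy over $C\times[0,1]$, with values in $BN^+$, to a homotopy from the inclusion $(BG_n^+,BN_n^+)\to(BG^+,BN^+)$ to itself. Hence $t$ fixes $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is Proposition~\ref{equiv}. It identifies $\pi_nY(A)$ with $\sH_n(A^\times)$, so the homotopy sequence of $Y(A)\to BG^+$ is the stated sequence. It also identifies $L_n(A)$ with $\pi_{n+1}(BG^+,BN^+)$. This group is abelian for $n\geq2$, and for $n=1$ by Lemma~\ref{abelian}. Since $Y(A)$ is connected, $L_0(A)$ is the cokernel of the map of abelian groups $\sH_1(A^\times)=N^{\rm ab}\to G^{\rm ab}=K_1(A)$.

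Finally, a ring homomorphism induces, by extension of scalars, compatible maps on $N$, $G$ and $\SPL$. These preserve the standard splitting and are the identity on $\Alt_5$. So the diagram of pointed spaces $BN^+\to Y(A)\to BG^+$ is functorial in $A$, and with it the exact sequence.
\end{proof}

\end{document}
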